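\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title{Asymptotic enumeration of matroids with prescribed symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that almost all matroids are asymmetric. This proves a conjecture made in 2011 by Mayhew, Newman, Welsh and Whittle. More precisely, the proportion of matroids on $n$ points that have a non-identity automorphism is $2^{-\Theta(2^n/n^{3/2})}$. We obtain this from a more general theorem: if $R$ is a permutation group whose minimal degree is large compared with $\log|R|$, then almost all $R$-invariant matroids have automorphism group exactly $R$ and are not self-dual. The theorem applies to all semiregular groups, and so contains the matroid analogue of the Babai--Godsil conjecture on Cayley digraphs.
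\end{abstract}

\keywords{matroid, automorphism group, asymptotic enumeration, Johnson graph, regular representation}
\maketitle

\section{Introduction}\label{intro}

\subsection{Background and significance}

Throughout, matroids have ground set $E=\{1,\ldots,n\}$, and our terminology is that of~\cite{Oxley}. An \emph{automorphism} of a matroid $M$ is a permutation of $E$ that maps bases to bases. We call $M$ \emph{asymmetric} if $\Aut(M)=1$, and \emph{self-dual} if it is isomorphic to its dual. Given $R\le\Sym(E)$, we call $M$ \emph{$R$-invariant} if $R\le\Aut(M)$. Logarithms are to base $2$.

Almost all graphs are asymmetric~\cite{ER}, and so are almost all Steiner triple systems~\cite{BabaiSTS}. Such results are basic to asymptotic enumeration, since they allow one to pass between labelled objects and isomorphism classes. In their list of conjectures on the typical matroid, Mayhew, Newman, Welsh and Whittle proposed the following.

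\begin{conjecture}[\cite{MNWW}]\label{conj}
The proportion of matroids on $E$ that are asymmetric tends to $1$ as $n\to\infty$.
\end{conjecture}

The difficulty is that the number $m_n$ of matroids on $E$ is known only roughly. The bounds
\begin{equation}\label{eq:known}
\frac1n\binom{n}{\lfloor n/2\rfloor}\le\log m_n\le\frac{2+o(1)}{n}\binom{n}{\lfloor n/2\rfloor}
\end{equation}
are due to Knuth~\cite{Knuth} and Graham and Sloane~\cite{GS} on the left, and to Bansal, Pendavingh and van der Pol~\cite{BPP} on the right. Imposing an automorphism of order $2$ can be expected to halve the exponent, and a factor of $2$ is exactly the uncertainty in~\eqref{eq:known}.

The strongest earlier result known to us is by Pendavingh and van der Pol~\cite{PPsym}. They proved that the automorphism group of almost every matroid is either trivial or generated by a transposition, and that almost all \emph{sparse paving} matroids are asymmetric. Here we prove the full conjecture.

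\begin{theorem}\label{th:main1}
There is an absolute constant $b>0$ such that, for $n$ sufficiently large, the proportion of matroids on $E$ that have a non-identity automorphism or are self-dual is at most $2^{-b2^n/n^{3/2}}$.
\end{theorem}

By~\eqref{eq:known} we have $\log m_n=O(2^n/n^{3/2})$, so this bound is best possible apart from the value of $b$.

Conjecture~\ref{conj} is the first case of a broader question: if an object is required to admit a group $R$, does it typically admit anything more? For digraphs and a regular group $R$, Babai and Godsil~\cite{BaGo} conjectured that it does not. Morris and Spiga~\cite{MS} proved this, and Xia and Zheng~\cite{XZ} settled the undirected version. We answer the question for matroids, for a much wider class of groups.

Recall that the \emph{minimal degree} $\mu(R)$ of $R\le\Sym(E)$ is the least number of points moved by a non-identity element of $R$. We put $\mu(1):=n$ and
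$$\lambda(R):=\max\left\{1,\ \frac{n\log|R|}{\mu(R)}\right\}.$$
Let $s(R)$ be the number of $R$-invariant sparse paving matroids on $E$.

\begin{theorem}\label{th:main2}
There are absolute constants $b>0$ and $n_0$ with the following property. Let $n\ge n_0$, and let $R\le\Sym(E)$ satisfy $\lambda(R)\le n/(\log n)^4$. Then the number of $R$-invariant matroids $M$ such that $\Aut(M)\ne R$ or $M$ is self-dual is at most
$$s(R)\cdot 2^{-b2^n/(n^{3/2}|R|\lambda(R)^3)}.$$
\end{theorem}

The hypothesis forces $|R|\le 2^{n/(\log n)^4}$. Hence the proportion of exceptions among all $R$-invariant matroids is at most $2^{-2^{n-o(n)}}$, uniformly in $R$. Theorem~\ref{th:main1} is the case $R=1$. We record two other cases.

\begin{corollary}\label{cor}
The proportion of $R$-invariant matroids $M$ with $\Aut(M)=R$ tends to $1$ as $n\to\infty$, uniformly over the following groups $R$ of degree $n$:
\begin{enumerate}
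\item all semiregular groups, and in particular all regular groups;
\item all primitive groups other than $\Alt(n)$ and $\Sym(n)$, the groups $\Alt(m)$ and $\Sym(m)$ acting on pairs, and the subgroups of $\Sym(m)\mathbin{\mathrm{wr}}\Sym(2)$ containing $\Alt(m)^2$ in product action.
\end{enumerate}
\end{corollary}

We also obtain an unlabelled version. Let $m(R)$ be the number of $R$-invariant matroids on $E$, and let $u(R)$ be the number of isomorphism classes that they represent.

\begin{theorem}\label{th:unlabelled}
Let $R$ be as in Theorem~$\ref{th:main2}$. As $n\to\infty$, almost all of these $u(R)$ classes contain a matroid with automorphism group $R$, and
$$u(R)=(1+o(1))\,\frac{m(R)}{|\mathbf N_{\Sym(E)}(R):R|}.$$
In particular, the number of unlabelled matroids on $n$ points is $(1+o(1))\,m_n/n!$.
\end{theorem}

\subsection{Notation, and outline of the proof of Theorem~\ref{th:main2}}

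We fix $R$ as in Theorem~\ref{th:main2} and write $r:=|R|$, $\mu:=\mu(R)$ and $\lambda:=\lambda(R)$. We always assume that $n$ exceeds a suitable absolute constant, and all implied constants are absolute. Put $N_k:=\binom nk$ and $N:=N_{\lfloor n/2\rfloor}$, so that $N\ge 2^n/(2\sqrt n)$.

Two $k$-subsets of $E$ are \emph{adjacent} if their symmetric difference has size $2$. This defines the Johnson graph $J(n,k)$. A set of vertices of a graph is \emph{stable} if no two of them are adjacent. A \emph{non-basis} of a matroid of rank $k$ is a $k$-set that is not a basis. A set \emph{separates} two points if it contains exactly one of them.

Our first step parallels that of Morris and Spiga~\cite{MS}. An exceptional matroid is invariant under a group $G=\langle R,h\rangle$ with $h\notin R$. There are few such groups, so it is enough to obtain a large saving for each one. The natural source of a saving is that $G$ fuses orbits of $R$, as in~\cite[Lemma~3.1]{MS}.

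For digraphs the orbits of $R$ can be chosen independently, and the saving can be read off at once. For matroids they cannot, and we do not know the total number of objects. We therefore compare the $G$-invariant matroids directly with the $R$-invariant sparse paving matroids, without estimating either number precisely.

In Section~\ref{sec:GS} we introduce a quotient of the Johnson graph by $R$ and find large stable sets in it. In Section~\ref{sec:encoding} we divide the $R$-invariant matroids into few classes, in such a way that the matroids of one class differ only on a sparse set $A$ of orbits. In Section~\ref{sec:count} we count the $G$-invariant matroids in a class. There are two cases. If fusion and adjacency tie the non-bases in $A$ into many non-trivial clusters, then choosing one orbit from each cluster gives many sparse paving matroids, each of which determines the original. Otherwise the matroid is essentially determined by a stable set whose members never separate a certain pair of points. In that case we produce many sparse paving matroids by inserting sets that do separate the pair.

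\subsection{Sources of the main ideas, and some standard facts}

Section~\ref{sec:encoding} is an equivariant form of known arguments. It combines the algorithm of Kleitman and Winston~\cite{KW} with the local description of non-bases from~\cite{BPP} and its refinements in~\cite{PPsparse,PPbases}. The devices of choosing one non-basis from each component, of thinning out the orbits of an automorphism, and of comparing matroids with sparse paving matroids are due to Pendavingh and van der Pol~\cite{PPsparse,PPbases,PPsym}. So is the idea of destroying a transposition of a sparse paving matroid by modifying its stable set.

Two ingredients are new. In Lemma~\ref{lem:insert} we make the insertions \emph{after} fixing the sparse set $A$. An insertion then destroys only a bounded amount of information, and the resulting saving outweighs the number of classes. This is what settles Conjecture~\ref{conj}. The second is Lemma~\ref{lem:stable}, which supplies an $R$-invariant substitute for the codes of Graham and Sloane.

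We shall need the following facts.

\begin{remark}\label{rem}\leavevmode
\begin{enumerate}
\item Let $0<k<n$. Every stable set of $J(n,k)$ is the set of non-bases of a matroid of rank $k$. The matroids obtained in this way are the sparse paving matroids of rank $k$; see~\cite{BPP}.

\item Let $X$ be a non-basis of a matroid of rank $k$. If $X$ has rank $k-1$, let $C_X$ be the unique circuit contained in $X$, and let $D_X$ be the cocircuit complementary to the closure of $X$. If $X$ has smaller rank, put $C_X:=D_X:=\emptyset$. In either case, for $x\in X$ and $y\notin X$, the set $(X\setminus\{x\})\cup\{y\}$ is a basis if and only if $(x,y)\in C_X\times D_X$.

\item For real numbers $0<t\le a$, a set of size at most $a$ has at most $(ea/t)^t$ subsets of size at most $t$.

\item A permutation of $E$ moving $m$ points has at most $n-m/2$ cycles, and so fixes at most $2^{n-m/2}$ subsets of $E$.
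\end{enumerate}
\end{remark}

Theorem~\ref{th:main2} and Corollary~\ref{cor} are proved at the end of Section~\ref{sec:count}. Unlabelled matroids are treated in Section~\ref{sec:unlabelled}, and Section~\ref{sec:comments} contains some closing comments.

\section{Graham--Sloane estimates in a quotient graph}\label{sec:GS}

We first fix a scale for error terms. Put $\eta:=2^n/(rn)^{10}$. The hypothesis on $\lambda$ gives $\mu\ge(\log n)^4\max\{1,\log r\}$. In particular $r=2^{o(n)}$, and
\begin{equation}\label{eq:eta}
\max\left\{r2^ne^{-\mu/32},\ \ r2^{n-\mu/4},\ \ 2r2^{n/2},\ \ \log(2\cdot n!)\right\}\le\eta .
\end{equation}

\begin{definition}
A subset $X$ of $E$ is \emph{generic} if $|X\sd X^\rho|\ge\mu/4$ for every $\rho\in R\setminus\{1\}$.
\end{definition}

The generic sets form a union of $R$-orbits, each of length $r$. When $R=1$, every set is generic.

\begin{lemma}\label{lem:generic}
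At most $\eta$ subsets of $E$ are not generic.
\end{lemma}
\begin{proof}
Let $\rho\in R\setminus\{1\}$ move $m\ge\mu$ points, and choose $X\subseteq E$ uniformly at random. The variable $|X\sd X^\rho|$ has mean $m/2$. It depends on $m$ independent choices, and altering one of them changes it by at most $2$. By the bounded differences inequality~\cite{McD}, it is less than $m/4$ with probability at most $\exp(-2(m/4)^2/(4m))=e^{-m/32}$. Now sum over $\rho$ and use~\eqref{eq:eta}.
\end{proof}

\begin{definition}
For $0<k<n$, let $Q_k$ be the graph whose vertices are the $R$-orbits of generic $k$-sets, two orbits being adjacent if they contain adjacent sets. For a set $A$ of vertices of $Q_k$, we write $\widetilde A$ for the union of the orbits in $A$, and $i(A)$ for the number of stable subsets of $A$.
\end{definition}

Since $\mu/4>2$, no vertex of $Q_k$ contains two adjacent sets. So if $A$ is stable in $Q_k$, then $\widetilde A$ is stable in $J(n,k)$, and Remark~\ref{rem}(1) gives
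\begin{equation}\label{eq:s}
i(V(Q_k))\le s(R).
\end{equation}
If $Y$ and $Y^\rho$ are both adjacent to $X$, then $|X\sd X^\rho|\le|X\sd Y^\rho|+|Y^\rho\sd X^\rho|=4$. Hence the neighbours of a generic set lie in distinct $R$-orbits. It follows that, for a vertex $v$ of $Q_k$ and $X\in v$, \emph{the number of neighbours of $v$ in $A$ equals the number of neighbours of $X$ in $\widetilde A$}.

Graham and Sloane~\cite{GS} colour $J(n,k)$ properly by summing the elements of a set modulo $n$. This colouring need not be $R$-invariant. We apply a random version of it to orbit representatives, chosen so that few edges of $Q_k$ fail to join adjacent representatives.

\begin{lemma}\label{lem:stable}
Every set $U$ of vertices of $Q_k$ contains a stable set of size at least $|U|/(76n\lambda)$.
\end{lemma}
\begin{proof}
Let $\ell:=\lceil8\lambda\rceil\le9\lambda$, and let $S$ be the set formed by $\ell$ independent uniformly random points of $E$. Say that $S$ \emph{resolves} a vertex $v$ if the $r$ sets $X\cap S$, for $X\in v$, are distinct. This is automatic if $r=1$. If $r\ge2$, then $\lambda=n\log r/\mu$ and any two members of $v$ differ in at least $\mu/4$ points. So $S$ fails to resolve $v$ with probability at most
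$$\binom r2e^{-\mu\ell/(4n)}\le\binom r2e^{-2\log r}\le\frac12 .$$
We may therefore fix $S$ so that the set $U'$ of resolved vertices in $U$ has size at least $|U|/2$.

Fix a linear order $\prec$ on the subsets of $S$. As the \emph{representative} of $v\in U'$ take the set $X\in v$ for which $X\cap S$ is least. Call an edge inside $U'$ \emph{twisted} if the representatives $X$ and $Y$ of its ends are not adjacent. For such an edge there is $\rho\in R\setminus\{1\}$ with $X$ adjacent to $Y^\rho$, and hence with $Y$ adjacent to $X^{\rho^{-1}}$. We cannot have both $X\cap S=Y^\rho\cap S$ and $Y\cap S=X^{\rho^{-1}}\cap S$, for then
$$X\cap S\ \prec\ X^{\rho^{-1}}\cap S=Y\cap S\ \prec\ Y^\rho\cap S=X\cap S.$$
Thus each twisted edge arises from the representative of one of its ends by an exchange that involves a point of $S$. Consequently there are at most $\ell n|U'|$ twisted edges.

Choose an injection $w:E\to\mathbb Z/2n\mathbb Z$ uniformly at random, and give a vertex of $U'$ with representative $X$ the colour $\sum_{x\in X}w(x)$. The ends of an untwisted edge get different colours, because $w$ is injective. For a twisted edge, with representatives $X$ and $Y$, pick $z\in X\sd Y$ and condition on the values of $w$ on $E\setminus\{z\}$. At most one of the $n+1$ remaining values of $w(z)$ makes the two colours equal. So, for some $w$, at most $\ell|U'|$ edges are monochromatic.

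By Tur\'an's theorem, some subset of $U'$ of size at least $|U'|/(2\ell+1)$ contains no monochromatic edge. Its largest colour class is stable in $Q_k$ and has size at least
$$\frac{|U'|}{2n(2\ell+1)}\ge\frac{|U|}{76n\lambda}.\qedhere$$
\end{proof}

By Lemma~\ref{lem:generic}, the graph $Q_{\lfloor n/2\rfloor}$ has at least $N/(2r)$ vertices. Since every subset of a stable set is stable, Lemma~\ref{lem:stable} and~\eqref{eq:s} yield
\begin{equation}\label{eq:lower}
\log s(R)\ge\frac{N}{200\,rn\lambda}.
\end{equation}

\section{Reduction to a sparse set of orbits}\label{sec:encoding}

Call a rank $k$ \emph{central} if $N_k\ge N/n^3$. Until Subsection~\ref{sec:end} we fix a central rank $k$, and we write $Q:=Q_k$ and $q:=N_k/r$. Then $n/3\le k\le 2n/3$, the graph $Q$ has at most $q$ vertices, and
\begin{equation}\label{eq:etaq}
\eta\le q/n^5.
\end{equation}
In an $R$-invariant matroid of rank $k$, a vertex of $Q$ consists entirely of bases or entirely of non-bases. In the second case we call the vertex \emph{dependent}.

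\begin{lemma}\label{lem:degree}
If $A\subseteq V(Q)$ and $|A|\ge6q/n$, then the induced subgraph $Q[A]$ has a vertex of degree at least $n^2|A|/(9q)$.
\end{lemma}
\begin{proof}
For a $(k-1)$-set $Z$, let $a_Z$ be the number of members of $\widetilde A$ containing $Z$. Then $\sum_Za_Z=k|\widetilde A|$, and the number of ordered pairs of adjacent members of $\widetilde A$ is $\sum_Za_Z(a_Z-1)$. There are $kN_k/(n-k+1)$ sets $Z$, and $|\widetilde A|/N_k=|A|/q$. By the Cauchy--Schwarz inequality, the average degree of $Q[A]$ is at least
$$k\left(\frac{(n-k+1)|A|}{q}-1\right)\ge\frac{k(n-k)|A|}{2q}\ge\frac{n^2|A|}{9q}.$$
The first inequality holds because $(n-k)|A|/q\ge2$.
\end{proof}

\begin{proposition}\label{prop:classes}
The $R$-invariant matroids of rank $k$ can be partitioned into $2^{O(q(\log n)^2/n^2)}$ classes so that, for each class $\mathcal M$, there is a set $A\subseteq V(Q)$ with the following properties:
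\begin{description}
\item[(A1)] $|A|\le6q/n$;
\item[(A2)] all matroids in $\mathcal M$ have the same non-bases outside $\widetilde A$;
\item[(A3)] if $v\in A$ is dependent in two matroids $M,M'\in\mathcal M$, then $v$ has the same dependent neighbours in $M$ as in $M'$.
\end{description}
\end{proposition}
\begin{proof}
Fix a linear order on $V(Q)$. Given an $R$-invariant matroid $M$ of rank $k$, start with $W:=V(Q)$ and $F:=\emptyset$. As long as $Q[W]$ has a vertex of degree greater than $n/10$, let $v$ be the first vertex of maximum degree in $Q[W]$, and proceed as follows:
\begin{itemize}
\item if $v$ is not dependent, delete $v$ from $W$;
\item if $v$ is dependent, add $v$ to $F$, and delete $v$ and its neighbours from $W$.
\end{itemize}
The whole run can be reconstructed from the final set $F$, since a vertex that is examined is dependent precisely when it ends up in $F$. By Lemma~\ref{lem:degree}, the final set $W$ has size less than $6q/n$.

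While $|W|\ge6q/n$, each addition to $F$ multiplies $|W|$ by at most $1-n^2/(9q)$. So this stage contributes at most $1+9q\ln n/n^2$ vertices to $F$. Each later addition deletes more than $n/10$ vertices, so there are at most $60q/n^2$ of them. Hence
$$|F|\le\sigma:=10q\log n/n^2.$$

Using the notation of Remark~\ref{rem}(2), we record the following data about $M$:
\begin{enumerate}
\item the set $F$, and the set $F_0$ of those vertices in $F$ whose members have rank at most $k-2$;
\item the families $\mathcal C:=\{C_X\mid X\in\widetilde F\setminus\widetilde F_0\}$ and $\mathcal D:=\{D_X\mid X\in\widetilde F\setminus\widetilde F_0\}$;
\item the set of non-bases that are not generic;
\item the set of circuits of size at most $n/10$, and the set of cocircuits of size at most $n/10$.
\end{enumerate}
Two matroids are placed in the same class if they have the same data.

Each of $\widetilde F$, $\widetilde F_0$, $\mathcal C$ and $\mathcal D$ is a union of at most $\sigma$ orbits of $R$ on subsets of $E$. The total number of such orbits is at most $2^n/r+\eta\le n^4q$. By Remark~\ref{rem}(3), there are $2^{O(\sigma\log n)}$ possibilities for (1) and (2). There are at most $2^\eta$ possibilities for (3), by Lemma~\ref{lem:generic}. Fewer than $2^{n/2}$ subsets of $E$ have size at most $n/10$, so by~\eqref{eq:eta} there are at most $2^\eta$ possibilities for (4). In view of~\eqref{eq:etaq}, the number of classes is as claimed.

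Obtain $A$ from the final set $W$ by deleting every vertex whose members contain a circuit listed in (4) or are disjoint from a cocircuit listed in (4). The deleted vertices are dependent. The set $A$ depends only on the class, and it satisfies (A1).

By Remark~\ref{rem}(2), a $k$-set adjacent to a member of $\widetilde F$ is a non-basis if and only if it contains a member of $\mathcal C$, is disjoint from a member of $\mathcal D$, or is adjacent to a member of $\widetilde F_0$. So the data decide which of the vertices deleted during the run are dependent. Together with (3) and the previous paragraph, this gives (A2).

Finally, let $v$, $M$ and $M'$ be as in (A3), and let $X\in v$. Let $C\times D$ and $C'\times D'$ describe the bases adjacent to $X$ in $M$ and in $M'$ respectively, as in Remark~\ref{rem}(2). The set $X$ has at most $n/10$ neighbours in $\widetilde A$. By (A2), the two products therefore differ in at most $n/10$ pairs. Suppose that they are different, say $(x,y)\in(C\times D)\setminus(C'\times D')$. Then $x\notin C'$ or $y\notin D'$, so $\{x\}\times D$ or $C\times\{y\}$ is disjoint from $C'\times D'$. Hence $|D|\le n/10$ or $|C|\le n/10$. But $C$ is a circuit of $M$ contained in $X$, and $D$ is a cocircuit of $M$ disjoint from $X$. This contradicts $v\in A$, and (A3) follows.
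\end{proof}

\section{Estimating the number of matroids invariant under an overgroup}\label{sec:count}

Let $\iota$ be the map $X\mapsto E\setminus X$, and let $\Sym^*(E):=\Sym(E)\times\langle\iota\rangle$ act on the subsets of $E$. We say that a matroid is invariant under a subgroup of $\Sym^*(E)$ if its set of bases is. Call an $R$-invariant matroid $M$ \emph{exceptional} if $\Aut(M)\ne R$ or $M$ is self-dual. Equivalently, $M$ is invariant under $\langle R,h\rangle$ for some $h\in\Sym^*(E)\setminus R$.

\subsection{Orbits that are not fused}

We first show that the orbits of $R$ left unchanged by an overgroup almost never separate a certain pair of points.

\begin{lemma}\label{lem:pair}
For each $h\in\Sym^*(E)\setminus R$ there are distinct points $\alpha,\beta\in E$ such that at most $\eta$ subsets $X$ of $E$ both satisfy $X^h\in X^R$ and separate $\alpha$ and $\beta$.
\end{lemma}
\begin{proof}
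If $X^h\in X^R$, then $X$ is fixed by an element of the coset $hR$.

Suppose that $h\notin\Sym(E)$. A set fixed by $\pi\iota$, where $\pi\in\Sym(E)$, consists of alternate points of each cycle of $\pi$, and all these cycles have even length. So each element of $hR$ fixes at most $2^{n/2}$ sets. By~\eqref{eq:eta}, any two points will do.

Suppose that $h\in\Sym(E)$. If $\pi$ and $\pi'$ are distinct elements of $hR$, then $\pi^{-1}\pi'$ moves at least $\mu$ points. Hence at most one element $\pi$ of $hR$ moves fewer than $\mu/2$ points. If there is such an element, then $\pi\ne1$ because $h\notin R$. In this case take a point $\alpha$ moved by $\pi$ and put $\beta:=\alpha^\pi$, so that no set fixed by $\pi$ separates $\alpha$ and $\beta$. If there is no such element, take any two points. By Remark~\ref{rem}(4), the remaining elements of $hR$ fix at most $r2^{n-\mu/4}\le\eta$ sets in total.
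\end{proof}

The next lemma provides a saving in the case where fusion of orbits provides none.

\begin{lemma}\label{lem:insert}
There is an absolute constant $c>0$ with the following property. Let $\alpha$ and $\beta$ be distinct points. Let $A_0\subseteq V(Q)$ have size at most $6q/n$, and suppose that no member of $\widetilde A_0$ separates $\alpha$ and $\beta$. Then
$$i(A_0)\le s(R)\cdot2^{-cq/(n\lambda)}.$$
\end{lemma}
\begin{proof}
Call a $k$-set \emph{separating} if it separates $\alpha$ and $\beta$. The number of separating sets is
$$\frac{2k(n-k)}{n(n-1)}N_k\ge\frac49N_k.$$
A member of $\widetilde A_0$ has $2(n-k)$ separating neighbours if it contains both $\alpha$ and $\beta$, and $2k$ if it contains neither. Both numbers are at most $4n/3$, and $|\widetilde A_0|\le6N_k/n$. So at most $8N_k$ edges of $J(n,k)$ join $\widetilde A_0$ to separating sets. It follows that at most $N_k/10$ separating sets have more than $80$ neighbours in $\widetilde A_0$.

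As $4/9-1/10>1/3$, Lemma~\ref{lem:generic} and~\eqref{eq:etaq} show that at least $N_k/3$ separating sets are generic and have at most $80$ neighbours in $\widetilde A_0$. Their orbits form a set $U$ of at least $q/3$ vertices of $Q$. This set is disjoint from $A_0$, and each of its vertices has at most $80$ neighbours in $A_0$. By Lemma~\ref{lem:stable}, it contains a stable set $T$ with $|T|\ge q/(228n\lambda)$.

Let $T'\subseteq T$, and let $A_1$ be the set of vertices in $A_0$ with no neighbour in $T'$. Then $|A_0\setminus A_1|\le80|T'|$, and so $i(A_1)\ge2^{-80|T'|}i(A_0)$. For every stable set $I\subseteq A_1$, the set $T'\cup I$ is stable. Since $T\cap A_0=\emptyset$, different pairs $(T',I)$ give different sets. By~\eqref{eq:s},
$$s(R)\ge\sum_{T'\subseteq T}2^{-80|T'|}\,i(A_0)=(1+2^{-80})^{|T|}\,i(A_0).$$
The lemma follows with $c:=\log(1+2^{-80})/228$.
\end{proof}

\subsection{Counting within one class}

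With $c$ as in Lemma~\ref{lem:insert}, fix an absolute constant $\delta\in(0,1)$ so small that
\begin{equation}\label{eq:delta}
2\delta\bigl(2+\log(3e/\delta)\bigr)\le c/2,
\end{equation}
and put
$$t:=\frac{\delta q}{n\lambda\log(2\lambda)}.$$
Since $1\le\lambda\le n/(\log n)^4$, we have
\begin{equation}\label{eq:t}
\frac{\delta q(\log n)^3}{n^2}\le t\le\frac{cq}{2n\lambda}.
\end{equation}
In particular $\eta\le t$, by~\eqref{eq:etaq}.

\begin{proposition}\label{prop:count}
Let $\mathcal M$ be one of the classes of Proposition~$\ref{prop:classes}$, let $h\in\Sym^*(E)\setminus R$, and let $G:=\langle R,h\rangle$. Then $\mathcal M$ contains at most $2^{1-t}s(R)$ matroids that are $G$-invariant.
\end{proposition}
\begin{proof}
Let $\mathcal M^G$ be the set of these matroids. We may assume that it is non-empty, so that $G$ permutes the $k$-sets. Let $A$ be the set attached to $\mathcal M$. Let $B$ consist of those $v\in A$ for which the $G$-orbit containing $v$ lies inside $\widetilde A$. Every $k$-set outside $\widetilde B$ is mapped outside $\widetilde A$ by some element of $G$. So, by (A2), all matroids in $\mathcal M^G$ have the same non-bases outside $\widetilde B$. Thus $M\in\mathcal M^G$ is determined by the set $K(M)$ of its dependent vertices in $B$.

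Form a graph $Q^+$ on $B$ by joining two distinct vertices if they are adjacent in $Q$ or lie in the same $G$-orbit. A \emph{cluster} of $M$ is the vertex set of a connected component of $Q^+[K(M)]$. A \emph{transversal} of $M$ is a set consisting of exactly one vertex from each cluster. Every transversal is stable in $Q$.

\smallskip
\noindent\textsc{Claim 1:} Distinct matroids in $\mathcal M^G$ have no transversal in common.
\smallskip

\noindent Let $M,M'\in\mathcal M^G$ and $v\in K(M)\cap K(M')$. By (A3) and $G$-invariance, $v$ has the same $Q^+$-neighbours in $K(M)$ as in $K(M')$. Applying this along paths, we see that the clusters of $M$ and of $M'$ containing $v$ coincide. A common transversal therefore forces $K(M)=K(M')$, and so $M=M'$.~$_\blacksquare$

\smallskip

Let $\mathcal M_1$ consist of the matroids in $\mathcal M^G$ having at least $t$ clusters with more than one vertex, and let $\mathcal M_2:=\mathcal M^G\setminus\mathcal M_1$. Each matroid in $\mathcal M_1$ has at least $2^t$ transversals. By Claim~1 and~\eqref{eq:s}, we get $|\mathcal M_1|\le2^{-t}s(R)$.

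\smallskip
\noindent\textsc{Claim 2:} $|\mathcal M_2|\le2^{-t}s(R)$.
\smallskip

\noindent Take $\alpha$ and $\beta$ from Lemma~\ref{lem:pair}, and let $A_0$ be the set of vertices in $B$ that contain no set separating $\alpha$ and $\beta$. Note that $A_0$ depends only on $\mathcal M$ and $h$.

Let $M\in\mathcal M_2$, and let $\{v\}$ be a cluster of $M$ with one vertex. The $G$-orbit containing $v$ is a union of vertices of $K(M)$, any two of which are joined in $Q^+$. So this $G$-orbit is $v$ itself, and $X^h\in X^R$ for every $X\in v$. By Lemma~\ref{lem:pair}, at most $\eta$ such vertices $v$ lie outside $A_0$. Hence a transversal of $M$ consists of a stable subset of $A_0$ together with at most $t+\eta\le2t$ further vertices of $A$.

Since $2t\le6q/n$, Claim~1, (A1) and Remark~\ref{rem}(3) give
$$|\mathcal M_2|\le i(A_0)\left(\frac{3eq}{nt}\right)^{2t}.$$
Now $\log(\lambda\log(2\lambda))\le2\log(2\lambda)$ and $\log(2\lambda)\ge1$. So, by~\eqref{eq:delta},
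$$2t\log\frac{3eq}{nt}=\frac{2\delta q}{n\lambda}\cdot\frac{\log(3e/\delta)+\log(\lambda\log(2\lambda))}{\log(2\lambda)}\le\frac{cq}{2n\lambda}.$$
Lemma~\ref{lem:insert} and~\eqref{eq:t} now yield $|\mathcal M_2|\le2^{-cq/(2n\lambda)}s(R)\le2^{-t}s(R)$.~$_\blacksquare$

\smallskip

As $\mathcal M^G=\mathcal M_1\cup\mathcal M_2$, the proposition is proved.
\end{proof}

\subsection{Combining the estimates}\label{sec:end}

\begin{proof}[Proof of Theorems~$\ref{th:main1}$ and~$\ref{th:main2}$]
Let $x_k$ be the number of exceptional matroids of rank $k$. We consider three ranges of $k$.

\smallskip
\noindent\textsc{Case 1:} $k$ is not central.
\smallskip

\noindent By Lemma~\ref{lem:generic}, $R$ has at most $N_k/r+\eta\le2N/(rn^3)$ orbits on $k$-sets. So $x_k\le2^{2N/(rn^3)}$. As $\lambda\le n$, it follows from~\eqref{eq:lower} that $x_k\le s(R)\,2^{-N/(400rn\lambda)}$.

\smallskip
\noindent\textsc{Case 2:} $k$ is central and $N_k<N/(3000\lambda)$.
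\smallskip

\noindent By (A1) and (A2), each class of Proposition~\ref{prop:classes} contains at most $2^{6q/n}$ matroids. Taking the number of classes into account, we get $x_k\le2^{7q/n}\le2^{7N/(3000rn\lambda)}$. Again~\eqref{eq:lower} gives $x_k\le s(R)\,2^{-N/(400rn\lambda)}$.

\smallskip
\noindent\textsc{Case 3:} $k$ is central and $N_k\ge N/(3000\lambda)$.
\smallskip

\noindent There are fewer than $2\cdot n!\le2^\eta$ choices for $h$. By Propositions~\ref{prop:classes} and~\ref{prop:count}, together with~\eqref{eq:etaq} and~\eqref{eq:t},
$$x_k\le2^{\eta}\cdot2^{O(q(\log n)^2/n^2)}\cdot2^{1-t}s(R)\le2^{-t/2}s(R).$$
In this range $t\ge\delta N/(6000rn\lambda^3)$, because $\log(2\lambda)\le2\lambda$.

\smallskip

In all three cases $x_k\le s(R)\,2^{-\delta N/(12000rn\lambda^3)}$. Since $N/(rn\lambda^3)=2^{n-o(n)}$, summing over the $n+1$ ranks only affects the constant in the exponent. As $N\ge2^n/(2\sqrt n)$, Theorem~\ref{th:main2} follows. For $R=1$ we have $\lambda=1$ and $s(R)\le m_n$, which gives Theorem~\ref{th:main1}.
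\end{proof}

\begin{proof}[Proof of Corollary~$\ref{cor}$]
If $R$ is semiregular, then $\mu=n$ and $r\le n$, so $\lambda\le\log n$. Let $R$ be primitive and not one of the excluded groups. A theorem of Cameron~\cite{Cameron} gives $\log r=O(n^{1/3}\log n)$, and every primitive group not containing $\Alt(n)$ has minimal degree at least $(\sqrt n-1)/2$. (Both facts are stated in this form in~\cite{BC}.) Hence $\lambda=O(n^{5/6}\log n)$. In both cases Theorem~\ref{th:main2} applies for large $n$.
\end{proof}

\section{Unlabelled matroids}\label{sec:unlabelled}

The saving in Theorem~\ref{th:main2} is far larger than $n!$, which makes the passage to isomorphism classes short.

\begin{proof}[Proof of Theorem~$\ref{th:unlabelled}$]
Let $j:=|\mathbf N_{\Sym(E)}(R):R|$, and let $\varepsilon$ be the proportion of $R$-invariant matroids whose automorphism group is not $R$. By Theorem~\ref{th:main2}, $\varepsilon j\le\varepsilon\, n!=o(1)$.

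If $\Aut(M)=R$ and $\pi\in\Sym(E)$, then $\Aut(M^\pi)=R^\pi$. So $M^\pi$ is $R$-invariant precisely when $\pi$ normalises $R$. The isomorphism class of $M$ therefore contains exactly $j$ matroids that are $R$-invariant, and all of them have automorphism group $R$. Thus there are $(1-\varepsilon)m(R)/j$ classes of this kind. The number of other classes is at most $\varepsilon\, m(R)=o(m(R)/j)$.
\end{proof}

It follows that an isomorphism-invariant property holds for almost all labelled matroids if and only if it holds for almost all unlabelled matroids.

\section{Remarks and comments}\label{sec:comments}

\subsection{Paving matroids}
The bound in Theorem~\ref{th:main2} is relative to $s(R)$. Hence its conclusion holds within any class of matroids that contains the sparse paving matroids, for instance the class of paving matroids. It is also conjectured in~\cite{MNWW} that almost all matroids are paving. Our argument neither assumes nor proves this. It detects only properties whose failure costs more than the number of classes in Proposition~\ref{prop:classes}.

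\subsection{Classification of finite simple groups}
Theorems~\ref{th:main1}, \ref{th:main2} and~\ref{th:unlabelled} do not depend on the classification. It enters only in Corollary~\ref{cor}(2), through Cameron's bound. In~\cite{MS} there are only $2^n$ objects, and deep group theory is needed to control the overgroups of $R$. The number of matroids is doubly exponential, so we can afford the trivial bound $2\cdot n!$ on the number of groups $\langle R,h\rangle$. The work lies instead in obtaining a saving for a single overgroup.

\subsection{Groups of small minimal degree}
Some hypothesis on $R$ is necessary: every $\Alt(n)$-invariant matroid on $n\ge3$ points is uniform, and so admits $\Sym(n)$. We do not know whether the factor $(\log n)^4$ in Theorem~\ref{th:main2} can be replaced by a constant. Nor do we know whether Corollary~\ref{cor}(2) extends to the excluded groups acting on pairs or in product action. For hypergraphs, Babai and Cameron~\cite{BC} showed that every primitive group other than $\Alt(n)$, with finitely many exceptions, is the full automorphism group of an edge-transitive hypergraph on its points.

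\begin{thebibliography}{99}

\bibitem{BabaiSTS} L.~Babai, Almost all Steiner triple systems are asymmetric, \textit{Ann. Discrete Math.} \textbf{7} (1980), 37--39.

\bibitem{BC} L.~Babai, P.~J.~Cameron, Most primitive groups are full automorphism groups of edge-transitive hypergraphs, \textit{J. Algebra} \textbf{421} (2015), 512--523.

\bibitem{BaGo} L.~Babai, C.~D.~Godsil, On the automorphism groups of almost all Cayley graphs, \textit{European J. Combin.} \textbf{3} (1982), 9--15.

\bibitem{BPP} N.~Bansal, R.~A.~Pendavingh, J.~G.~van der Pol, On the number of matroids, \textit{Combinatorica} \textbf{35} (2015), 253--277.

\bibitem{Cameron} P.~J.~Cameron, Finite permutation groups and finite simple groups, \textit{Bull. London Math. Soc.} \textbf{13} (1981), 1--22.

\bibitem{ER} P.~Erd\H{o}s, A.~R\'enyi, Asymmetric graphs, \textit{Acta Math. Acad. Sci. Hungar.} \textbf{14} (1963), 295--315.

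\bibitem{GS} R.~L.~Graham, N.~J.~A.~Sloane, Lower bounds for constant weight codes, \textit{IEEE Trans. Inform. Theory} \textbf{26} (1980), 37--43.

\bibitem{KW} D.~J.~Kleitman, K.~J.~Winston, On the number of graphs without $4$-cycles, \textit{Discrete Math.} \textbf{41} (1982), 167--172.

\bibitem{Knuth} D.~E.~Knuth, The asymptotic number of geometries, \textit{J. Combin. Theory Ser. A} \textbf{16} (1974), 398--400.

\bibitem{MNWW} D.~Mayhew, M.~Newman, D.~Welsh, G.~Whittle, On the asymptotic proportion of connected matroids, \textit{European J. Combin.} \textbf{32} (2011), 882--890.

\bibitem{McD} C.~McDiarmid, On the method of bounded differences, in \textit{Surveys in Combinatorics, 1989}, London Math. Soc. Lecture Note Ser. 141, Cambridge University Press, 1989, 148--188.

\bibitem{MS} J.~Morris, P.~Spiga, Asymptotic enumeration of Cayley digraphs, \textit{Israel J. Math.} \textbf{242} (2021), 401--459.

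\bibitem{Oxley} J.~Oxley, \textit{Matroid Theory}, second edition, Oxford University Press, 2011.

\bibitem{PPsparse} R.~Pendavingh, J.~van der Pol, On the number of matroids compared to the number of sparse paving matroids, \textit{Electron. J. Combin.} \textbf{22} (2015), Paper 2.51.

\bibitem{PPbases} R.~Pendavingh, J.~van der Pol, On the number of bases of almost all matroids, \textit{Combinatorica} \textbf{38} (2018), 955--985.

\bibitem{PPsym} R.~Pendavingh, J.~van der Pol, Asymptotics of symmetry in matroids, \textit{J. Combin. Theory Ser. B} \textbf{135} (2019), 349--365.

\bibitem{XZ} B.~Xia, S.~Zheng, Asymptotic enumeration of graphical regular representations, \textit{Proc. London Math. Soc.} \textbf{127} (2023), 1424--1450.

\end{thebibliography}

\end{document}
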